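\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand\eps{\varepsilon}
\newcommand\Pc{\mathcal{P}}
\newcommand\E{\mathbb{E}}

\title{Short proofs for unavoidable patterns\\ in locally balanced colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How hard is it to find the unavoidable patterns in a two-colouring of $K_n$ in which every vertex sees each colour at least $\eps n$ times? Kam\v{c}ev and M\"uyesser identified these patterns, and Gir\~ao and Munh\'a Correia showed that they appear with parts of size $t$ once $n\geq \eps^{-Ct}$. We give a short, self-contained proof of this, with $C=72$. It consists of a count of alternating $4$-cycles and a single application of dependent random choice. We also give a short proof of the companion theorem for minimum degree above $n/4$.
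\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large complete graph with red and blue edges contains a large monochromatic clique. To force a pattern that uses both colours, one has to assume that neither colour is rare. Bollob\'as suggested a statement of this kind, Cutler and Mont\'agh proved it, and Fox and Sudakov found the right bound.

\begin{theorem}[Cutler--Mont\'agh \cite{CM}, Fox--Sudakov \cite{FS}]
There is an absolute constant $C$ such that if $n\geq\eps^{-Ct}$ and each colour of a $2$-coloured $K_n$ has at least $\eps n^2$ edges, then there are $2t$ vertices on which one colour forms a $K_t$ or a $K_{t,t}$.
\end{theorem}

Kam\v{c}ev and M\"uyesser \cite{KM} studied a local version of the problem, which they attribute to Pegden. Following them, call a $2$-coloured $K_n$ \textbf{locally $\eps$-balanced} if every vertex lies in at least $\eps n$ edges of each colour.

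\begin{question}\label{q:main}
Which patterns are forced by local $\eps$-balance?
\end{question}

The answer involves a colouring $\Pc_t$ of $K_{4t}$ with four parts $V_1,\dots,V_4$ of size $t$. In $\Pc_t$, the set $V_1\cup V_4$ is a red clique and $V_2\cup V_3$ is a blue clique. The edges from $V_1$ to $V_3$ and from $V_2$ to $V_4$ are red, and those from $V_1$ to $V_2$ and from $V_3$ to $V_4$ are blue. This colouring is locally $1/4$-balanced, and on no four vertices does a colour form a $K_{2,2}$. The first theorem says that such examples disappear above $1/4$.

\begin{theorem}\label{thm:quarter}
Let $\eps>0$ and $n\geq \eps^{-36t}$. Every locally $(1/4+\eps)$-balanced $2$-coloured $K_n$ has $2t$ vertices on which one colour forms a $K_{t,t}$.
\end{theorem}

The second, which is the main one, answers Question~\ref{q:main} for every $\eps$.

\begin{theorem}\label{thm:any}
Let $\eps>0$ and $n\geq \eps^{-72t}$. Every locally $\eps$-balanced $2$-coloured $K_n$ has $2t$ vertices on which one colour forms a $K_{t,t}$, or contains a copy of $\Pc_t$.
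\end{theorem}

These are the two main theorems of \cite{KM}, where they are proved under the stronger hypotheses $n\geq 2^{t\cdot 2^{C\log^8(1/\eps)}}$ and $n\geq 2^{Ct/\eps^{16}}$, respectively.\footnote{We refer throughout to the arXiv version of September 2022. There the inner exponent of the first bound is printed with a minus sign, but the proof gives the bound stated here.} Gir\~ao and Munh\'a Correia \cite{GM} then proved both for $n\geq\eps^{-Ct}$, which is best possible up to the absolute constant $C$. Our contribution is a simpler proof of these optimal bounds. The only result we quote is the Erd\H{o}s--Szekeres bound \cite{ES}: \emph{any $4^t$ vertices of a $2$-coloured complete graph contain a monochromatic $K_t$.}

\medskip
\noindent\textbf{Organisation of the paper.} In Section~\ref{sec:prelim}, we fix notation, state the ingredients, and compare the argument with earlier ones. Section~\ref{sec:proofs} contains all the proofs, and Section~\ref{sec:remarks} has some closing comments.

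\section{Preliminaries and proof outline}\label{sec:prelim}

\subsection{Notation}

Throughout, $G$ is a red/blue colouring of $K_n$ with vertex set $V$, and $R(v)$ and $B(v)$ are the red and blue neighbourhoods of a vertex $v$. Since $|R(v)|+|B(v)|=n-1$, we have $\eps<1/4$ in Theorem~\ref{thm:quarter} and $\eps<1/2$ in Theorem~\ref{thm:any}. For $t=1$ both theorems only ask for an edge, so we fix an integer $t\geq2$.

A \textbf{homogeneous pair} $(X,X')$ consists of two disjoint monochromatic cliques of size $t$ such that all edges between them have the same colour. If both cliques have one colour and the edges between them have the other, then that other colour forms a $K_{t,t}$ on $X\cup X'$.

An \textbf{alternating $4$-cycle} is an ordered quadruple $(x,x',y,y')$ of vertices such that
\begin{equation}\label{eq:alt}
xy \text{ and } x'y' \text{ are red edges},\qquad xy' \text{ and } x'y \text{ are blue edges}.
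\end{equation}
Its four vertices are necessarily distinct. A \textbf{homogeneous $t$-blow-up} of an alternating $4$-cycle consists of two homogeneous pairs $(X,X')$ and $(Y,Y')$ such that \eqref{eq:alt} holds for all $x\in X$, $x'\in X'$, $y\in Y$ and $y'\in Y'$.

For a graph $\Gamma$ and a non-empty set $S$ of its vertices, $\Gamma(S)$ denotes the set of common neighbours of $S$.

\subsection{Proof overview}

The proof of Theorem~\ref{thm:any} in \cite{KM} counts alternating $4$-cycles in a random bipartition, and then builds a blow-up by an induction over hypergraphs that extends a method of Nikiforov \cite{N}. The proof in \cite{GM} runs an iteration with $O(\log(1/\eps))$ rounds, which keeps track of four sets and a growing error term and uses dependent random choice several times in each round. We return to the plan of \cite{KM}, counting first and blowing up afterwards, and carry out each step directly.

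\begin{proposition}\label{prop:count}
If $G$ is locally $\eps$-balanced, then it has at least $\eps^6n^4$ alternating $4$-cycles.
\end{proposition}

\begin{lemma}\label{lem:blowup}
Let $0<\gamma\leq1/2$ and $n\geq\gamma^{-12t}$. If $G$ has at least $\gamma n^4$ alternating $4$-cycles, then it contains a homogeneous $t$-blow-up of one.
\end{lemma}

The idea of comparing red degrees in Proposition~\ref{prop:count} comes from \cite[Lemma~3.6]{KM}, which looks at a vertex of least red degree. Sorting all vertices by degree makes the bipartition and the cleaning steps used there unnecessary. The exponent is $6$ instead of $4$, but this only affects the constant in Theorem~\ref{thm:any}.

For Lemma~\ref{lem:blowup}, we regard alternating $4$-cycles as the edges of a graph on $V\times V$. Every common neighbourhood in this graph is a product set, and the two factors of a large product set contain a homogeneous pair. Gir\~ao, Hunter and Wigderson \cite[Sections~2.1 and~3]{GHW} used dependent random choice in a graph on tuples with product neighbourhoods to build blow-ups of triangle-free graphs, one part at a time. Here \emph{both} ends of an edge have product neighbourhoods, so one application gives all four parts, and there is room to make them homogeneous.

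We need dependent random choice (see \cite{FSdrc}) in the following form. As in \cite{GHW}, no vertex is deleted from the random common neighbourhood, so the product structure survives.

\begin{lemma}\label{lem:drc}
Let $0<\gamma\leq 1/2$, and let $\Gamma$ be a graph on $N\geq\gamma^{-24t}$ vertices with average degree at least $\gamma N$. Then there is a non-empty set $S$ of vertices such that $|\Gamma(S)|\geq N^{3/4}$, and $|\Gamma(T)|\geq N^{3/4}$ for every $t$-element set $T\subseteq\Gamma(S)$.
\end{lemma}

Theorem~\ref{thm:quarter} follows from Lemma~\ref{lem:drc} and a partition that exists in every colouring.

\begin{proposition}\label{prop:split}
If $n\geq16^t$, then $V$ has a partition $V_R\cup V_B$ such that any $n^{3/4}$ or more vertices of $V_R$ contain a red $K_t$, and any $n^{3/4}$ or more vertices of $V_B$ contain a blue $K_t$.
\end{proposition}

The idea of collecting disjoint sets with no red $K_t$ is taken from \cite{GM}. There this is done for both colours, and most of the work goes into showing that few vertices are left over. We do it for one colour and take the leftover as the other part. The degree count that we apply to the partition is that of \cite[Proposition~3.5]{KM}.

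\section{Proofs for patterns in two-colourings}\label{sec:proofs}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Take the partition given by Proposition~\ref{prop:split}. Let $b$ be the number of blue edges inside $V_R$, and $r$ the number of red edges inside $V_B$. Adding the blue degrees over $V_R$ to the red degrees over $V_B$ counts each edge between the parts exactly once, so
\[
(1/4+\eps)n^2\leq 2b+2r+|V_R||V_B|\leq 2b+2r+n^2/4 .
\]
By the symmetry between the colours, we may assume that $2b\geq\eps n^2/2$. Let $\Gamma$ be the graph on $V$ formed by the blue edges inside $V_R$. Its average degree is at least $\eps n/2\geq\eps^{3/2}n$, so Lemma~\ref{lem:drc} applies with $\gamma=\eps^{3/2}$ and gives a set $S$. Then $\Gamma(S)\subseteq V_R$ has at least $n^{3/4}$ vertices, so it contains a red clique $T$ of size $t$. For the same reason, $\Gamma(T)$ contains a red clique $T'$ of size $t$. The blue edges on $T\cup T'$ form a $K_{t,t}$.
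\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Proposition~\ref{prop:count} and Lemma~\ref{lem:blowup}, with $\gamma=\eps^6$, give a homogeneous $t$-blow-up $(X,X')$, $(Y,Y')$ of an alternating $4$-cycle. Suppose that there are no $2t$ vertices on which a colour forms a $K_{t,t}$. Then no two of these four cliques can have one colour and be joined in the other.

In particular, $X$ and $Y$ are not both blue. Since \eqref{eq:alt} is symmetric in the two pairs, we may assume that $X$ is red. Going round the cycle, we find in turn that $Y'$ is blue, $X'$ is red and $Y$ is blue. It follows that $X$ and $X'$ are joined in red, and $Y$ and $Y'$ in blue. So $(V_1,V_2,V_3,V_4)=(X,Y',Y,X')$ is a copy of $\Pc_t$.
\end{proof}

\subsection{Finding homogeneous blow-ups}

\begin{proof}[Proof of Lemma~\ref{lem:drc}]
Choose $5t$ vertices independently and uniformly at random, and let $S$ be the set they form. A given set $T$ lies in $\Gamma(S)$ with probability $(|\Gamma(T)|/N)^{5t}$. Applying this to single vertices and using convexity, we get
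\[
\E|\Gamma(S)|\geq\gamma^{5t}N\geq N^{19/24}\geq 2N^{3/4},
\]
since $N^{1/24}\geq\gamma^{-t}\geq2$. Let $m$ be the number of $t$-element sets $T\subseteq\Gamma(S)$ with $|\Gamma(T)|<N^{3/4}$. Then $\E m\leq N^t\cdot N^{-5t/4}\leq N^{-1/4}$. Hence some choice of $S$ satisfies $|\Gamma(S)|-Nm\geq N^{3/4}$. As $|\Gamma(S)|\leq N$, this choice has $m=0$.
\end{proof}

The next lemma is a standard use of the pigeonhole principle; compare \cite[Corollary~2.4]{GM}.

\begin{lemma}\label{lem:pair}
If $U,U'\subseteq V$ are disjoint and have at least $16^t$ vertices each, then there is a homogeneous pair $(X,X')$ with $X\subseteq U$ and $X'\subseteq U'$.
\end{lemma}

\begin{proof}
Take a monochromatic clique $K\subseteq U$ of size $2t$. As $K$ has $4^t$ subsets, some $4^t$ vertices of $U'$ have the same red neighbourhood in $K$. They contain a monochromatic clique $X'$ of size $t$. Each vertex of $K$ is joined to $X'$ in a single colour, and we let $X$ consist of $t$ of them that use the same colour.
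\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Let $\Gamma$ be the graph on $V\times V$ in which $(x,x')$ and $(y,y')$ are adjacent when \eqref{eq:alt} holds. It has $N=n^2\geq\gamma^{-24t}$ vertices and average degree at least $\gamma N$. The neighbourhood of $(x,x')$ is
\[
\bigl(R(x)\cap B(x')\bigr)\times\bigl(B(x)\cap R(x')\bigr).
\]
Intersecting such sets, we see that every common neighbourhood in $\Gamma$ has the form $U\times U'$ with $U$ and $U'$ disjoint. If it has at least $N^{3/4}=n^{3/2}$ elements, then $|U|,|U'|\geq\sqrt n\geq16^t$, and Lemma~\ref{lem:pair} applies to $U$ and $U'$.

Take $S$ from Lemma~\ref{lem:drc}. By the last paragraph, $\Gamma(S)\supseteq X\times X'$ for some homogeneous pair $(X,X')$. Write $X=\{x_1,\dots,x_t\}$ and $X'=\{x'_1,\dots,x'_t\}$, and let
\[
T=\{(x_1,x_1'),\dots,(x_t,x_t')\}\subseteq\Gamma(S).
\]
Then $|\Gamma(T)|\geq N^{3/4}$, so in the same way $\Gamma(T)\supseteq Y\times Y'$ for some homogeneous pair $(Y,Y')$. For all $i$, $y\in Y$ and $y'\in Y'$, the edges $x_iy$ and $x_i'y'$ are red, and the edges $x_iy'$ and $x_i'y$ are blue. Thus $(X,X')$ and $(Y,Y')$ form the required blow-up.
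\end{proof}

\subsection{Counting cycles and splitting the vertex set}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Label the vertices $0,1,\dots,n-1$ in non-decreasing order of red degree, and put $p(u,v)=|R(u)\cap B(v)|$. The number of alternating $4$-cycles is $\sum_{u,v}p(u,v)\,p(v,u)$. The edge $uv$ and the common red neighbours of $u$ and $v$ contribute equally to the two red degrees, so
\[
p(v,u)-p(u,v)=|R(v)|-|R(u)|\geq0\qquad\text{whenever } u<v .
\]
The sum $\sum_{u<v}p(u,v)$ counts the paths $uwv$ with $uw$ red, $wv$ blue and $u<v$. Given $u$, there are at least $\eps n$ choices for $w$. Each such $w$ has at least $\eps n$ blue neighbours, none of which is $u$, and at most $u$ of which precede $u$. Hence
\[
\sum_{u<v}p(u,v)\geq\eps n\sum_{0\leq u<\eps n}(\eps n-u)\geq\frac{(\eps n)^3}{2}.
\]
There are fewer than $n^2/2$ pairs $u<v$, so the Cauchy--Schwarz inequality gives
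\[
\sum_{u,v}p(u,v)\,p(v,u)\geq2\sum_{u<v}p(u,v)^2\geq\frac{4}{n^2}\left(\frac{(\eps n)^3}{2}\right)^2=\eps^6n^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Take a maximal family of pairwise disjoint sets, each with at least $n^{3/4}$ vertices and no red $K_t$. Let $V_B$ be their union and let $V_R=V\setminus V_B$. By maximality, $V_R$ has the required property. The family has at most $n^{1/4}$ members, so among any $n^{3/4}$ or more vertices of $V_B$, at least $\sqrt n\geq4^t$ lie in the same member. These contain a monochromatic $K_t$, which must be blue.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\textbf{Asymptotics.} The constants $36$ and $72$ were chosen to keep the arithmetic simple. By the random constructions in \cite{KM,GM}, the exponent must be linear in $t$.

\medskip
\noindent\textbf{The extremal aspect.} The proofs allow $\eps$ to depend on $n$. Thus minimum degree $n^{1-1/(72t)}$ in both colours gives the conclusion of Theorem~\ref{thm:any}, and minimum degree $n/4+n^{1-1/(36t)}$ gives that of Theorem~\ref{thm:quarter}. The best exponents for fixed $t$ are asked for in \cite{KM,GM}, and our argument does not determine them.

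\end{document}
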